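\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ubd}{\overline{\dim}_B}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[Non-linear projections of self-similar sets]{An elementary proof of B\'ar\'any's theorem on non-linear projections of self-similar sets in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\'ar\'any proved that certain non-linear functions map every non-planar homothetic self-similar set in $\R^3$ of dimension greater than $1$ onto a set of dimension $1$. We give a short, self-contained proof of this theorem. It needs no inverse theorem for entropy, no fractal distributions and no earlier projection theorem. The main step is a Baire category argument for the total variation norm of projected measures. The same step gives the dimension of pinned distance sets and of algebraic products.
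\end{abstract}

\maketitle

\section{Introduction and Statements}

A \emph{homothetic self-similar set} (HSS set) in $\R^d$ is a non-empty compact set $\Lambda$ satisfying $\Lambda=\bigcup_{i=1}^qf_i(\Lambda)$ for an iterated function system (IFS)
\[
\Phi=\{f_i(x)=\lambda_ix+t_i\}_{i=1}^q,\qquad \lambda_i\in(0,1),\quad t_i\in\R^d.
\]
The pieces $f_i(\Lambda)$ may overlap arbitrarily. We write $\dim_H$ and $\ubd$ for Hausdorff and upper box dimension, see \cite{F}.

By Marstrand's theorem \cite{Mar} and its extensions, almost every projection of a Borel set $A$ to a line has dimension $\min\{1,\dim_HA\}$. For self-similar sets with sufficiently rich rotations, this holds for all projections and all $C^1$ images without singular points, by work of Peres and Shmerkin \cite{PS}, Hochman and Shmerkin \cite{HS} and Farkas \cite{Fa}. For HSS sets some projections can be smaller, but one expects non-linearity to remove the defect. In the plane this was shown for distance sets by Orponen \cite{O}, and for a class of $C^2$ functions by Hochman, see \cite[Proposition~2.6]{BLZ}.

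Our purpose is to give a simple proof of the three-dimensional result of B\'ar\'any \cite[Theorem~1.1]{B}. Let $P_3(x)=x/\|x\|$ be the radial projection of $\R^3\setminus\{0\}$ to $S^2$, and let $\nabla_xg$ be the gradient of $g$ at $x$.

\begin{theorem}[B\'ar\'any]\label{tmain}
Let $\Lambda\subset\R^3$ be an HSS set which lies in no plane and has $\dim_H\Lambda>1$. Let $g$ be a real $C^1$ function on an open set $V\supseteq\Lambda$, and assume that
\begin{enumerate}
\item $\nabla_xg\neq0$ for all $x\in\Lambda$;
\item $\nabla_{tx}g\times\nabla_xg=0$ whenever $t\in\R$ and $x,tx\in V$;
\item the map $h_g$, given by $h_g(x)=P_3(\nabla_{tx}g)$ with $tx\in V$, is bi-Lipschitz on $P_3(\Lambda\setminus\{0\})$.
\end{enumerate}
Then $\dim_Hg(\Lambda)=1$.
\end{theorem}

The proof in \cite{B} has three parts. The function is linearised by means of Hochman's theory of fractal distributions \cite{H1}. The exceptional directions are bounded using Hochman's theorem on self-similar measures \cite{H2,H3}, which rests on his inverse theorem for entropy. Finally, the radial projection is shown to have dimension greater than $1$, by constructing a subsystem with a prescribed exact overlap and applying dimension conservation \cite{Fu} and the planar theorem.

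We know of no other written proof, although stronger results on exceptional directions are now available. Wu \cite{W} proved, again with the inverse theorem, that in the plane there are only countably many. The exact overlaps conjecture on the line has been settled by OpenAI \cite{OA} and by Kittle and Kogler \cite{KK}, who also report an eight-page proof of the main theorem of \cite{H2}. Cohen, Shmerkin, Wang and Zakharov \cite{CSWZ} proved Marstrand-type theorems for fractal families of directions. Quoting such results would move the difficulty of Theorem~\ref{tmain} elsewhere.

We keep B\'ar\'any's three parts but use none of these theorems. Beyond basic measure theory, we need only Baire's theorem and the textbook properties of Shannon entropy. The main new step is Proposition~\ref{pflat}, and its idea is as follows. Suppose that two small pieces of a self-similar measure, near points $a$ and $b$, have the same projection in a direction $v$. Replacing $v$ by $v+w$ slides one projection against the other by about $\ip{w}{b-a}$. If $v$ is generic in the sense of Baire, the two projections nevertheless stay close in total variation. Each is then almost invariant under a translation, and self-similarity forces its dimension to be close to $1$. The bound for the radial projection follows from the same proposition and one entropy inequality.

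The idea of playing two nearby exceptional directions against each other is taken from Wu \cite{W}, who compares their entropies using the inverse theorem. The sources of the auxiliary lemmas are indicated where they occur.

A few more lines give a statement for $C^2$ functions in every dimension. It is not needed for Theorem~\ref{tmain}. Write $\nabla^2_xg$ for the Hessian matrix.

\begin{theorem}\label{tsmooth}
Let $\Lambda\subset\R^d$ be an HSS set which lies in no affine hyperplane, and let $g$ be a real $C^2$ function near $\Lambda$. Assume that for every $x\in\Lambda$ the kernel of $\nabla_x^2g$ contains no non-zero vector orthogonal to $\nabla_xg$. Then $\dim_Hg(\Lambda)=\min\{1,\dim_H\Lambda\}$.
\end{theorem}

The next corollary contains the two applications in \cite[Theorems~1.2 and~1.3]{B}.

\begin{cor}\label{capp}
\textup{(a)} For every HSS set $\Lambda\subset\R^d$ and every $p\in\R^d$,
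\[
\dim_H\{\|x-p\|:x\in\Lambda\}=\min\{1,\dim_H\Lambda\}.
\]
\textup{(b)} For every self-similar set $\Lambda\subset\R$ and every $d\geq2$,
\[
\dim_H\{x_1\cdots x_d:x_i\in\Lambda\}=\min\{1,d\dim_H\Lambda\}.
\]
\end{cor}

\section{Preliminaries and linear projections}

In this section $\Lambda\subset\R^d$ is an HSS set with IFS $\Phi$. A \emph{cylinder} of $\Lambda$ is its image under a composition of maps of $\Phi$. Cylinders are homothetic copies of $\Lambda$, so they are HSS sets themselves, and each point of $\Lambda$ lies in arbitrarily small ones. For $v\in\R^d$ put $\pi_v(x)=\ip{v}{x}$. The image of a measure $\sigma$ under a map $f$ is written $f\sigma$.

\subsection*{Subsystems and linearisation}
The first lemma is a variant of \cite[Proposition~6]{PS}.

\begin{lemma}\label{lsub}
Let $L:\R^d\to\R^k$ be linear and let $0<s<\ubd L(\Lambda)$. There are compositions $\varphi_1,\dots,\varphi_N$ of maps of $\Phi$, with a common ratio $\lambda<1$, such that $N\geq2\lambda^{-s}$ and the sets $L(\varphi_i(\Lambda))$ are pairwise disjoint.
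\end{lemma}

\begin{proof}
Fix $t$ with $s<t<\ubd L(\Lambda)$. For arbitrarily small $r$ there are at least $r^{-t}$ points of $\Lambda$ whose images under $L$ are more than $2r\diam L(\Lambda)$ apart. Put each of them in a cylinder with ratio in $(r\min_i\lambda_i,r]$. These cylinders have disjoint images. Each comes from a composition of $O(\log(1/r))$ maps, whose ratio depends only on how often each $f_i$ is used. So only $O(\log^q(1/r))$ ratios occur. For small $r$, the compositions with the most frequent ratio are as required.
\end{proof}

The attractor $K\subseteq\Lambda$ of $\{\varphi_i\}$ has disjoint pieces $\varphi_i(K)$, so $\dim_HK=\log N/\log(1/\lambda)>s$. This gives an elementary version, for sets, of the linearisation principle of \cite{HS}; compare also \cite{O}.

\begin{lemma}\label{llin}
Let $G$ be a $C^1$ map from a neighbourhood of $\Lambda$ to $\R^k$, and let $L$ be its derivative at a point $x\in\Lambda$. Then $\dim_HG(\Lambda)\geq\ubd L(\Lambda)$.
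\end{lemma}

\begin{proof}
Take $0<s<\ubd L(\Lambda)$ and $K$ as above. By compactness there is $c>0$ such that
\[
\|L(y-z)\|\geq c\|y-z\|
\]
whenever $y,z$ lie in different pieces $\varphi_i(K)$. Homotheties preserve this inequality, so it holds for all $y,z\in K$, and also on every homothetic copy of $K$. Choose a ball about $x$ on which the derivative of $G$ is within $c/2$ of $L$, and a cylinder $f(\Lambda)$ inside this ball. Then $G$ is bi-Lipschitz on $f(K)\subseteq\Lambda$, and so $\dim_HG(\Lambda)>s$.
\end{proof}

\subsection*{Two entropy estimates}
For a compactly supported probability measure $\nu$ on $\R^k$, let $H(\nu,r)$ be its Shannon entropy with respect to the grid of half-open cubes of side $r$, and put
\[
\dim\nu=\liminf_{r\to0}\frac{H(\nu,r)}{\log(1/r)}.
\]
Then $\dim\nu\leq\ubd\spt\nu$. We use the chain rule, Fano's inequality, submodularity and the concavity of conditional entropy, see \cite{CT}. Recall also that if each cell of one partition meets at most $C$ cells of a second, then the entropy of the second exceeds that of the first by at most $\log C$. In particular, $\dim\nu$ can be computed along any geometric sequence of scales.

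For the rest of the section fix $0<s<\dim_H\Lambda$, apply Lemma~\ref{lsub} to the identity map, and let $\mu=\frac1N\sum_i\varphi_i\mu$ be the uniform self-similar probability measure on $K$. We call $\mu$ an \emph{$s$-measure on $\Lambda$}. For a word $u$ of length $|u|$ in the letters $1,\dots,N$, let $\varphi_u$ be the corresponding composition, and put
\[
K_u=\varphi_u(K),\qquad \mu_u=\varphi_u\mu=N^{|u|}\mu|_{K_u}.
\]
The cylinders $K_u$ with $|u|=n$ have mass $N^{-n}$ and are separated by a fixed multiple of $\lambda^n$, so $\dim\mu\geq s$.

We give two sufficient conditions for $\pi_v\mu$ to have large dimension. The first is a special case of a formula of Feng and Hu \cite{FH}, and has a short direct proof.

\begin{lemma}\label{lsing}
If $\pi_v\mu_1,\dots,\pi_v\mu_N$ are pairwise singular, then $\dim\pi_v\mu\geq s$.
\end{lemma}

\begin{proof}
Let $X$ have law $\mu$, let $I$ be the letter with $X\in K_I$, and let $Y_r=\lfloor\pi_v(X)/r\rfloor$. Up to an arbitrarily small mass, the measures $\pi_v\mu_i$ are carried by disjoint compact sets. Hence $I$ can be guessed from $Y_r$ with an error probability that tends to $0$ with $r$, and $H(I|Y_r)\to0$ by Fano's inequality. Each $\pi_v\mu_i$ is a copy of $\pi_v\mu$ scaled by $\lambda$ and translated, so $H(Y_r|I)\geq H(\pi_v\mu,r/\lambda)-\log2$. Therefore
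\begin{align*}
H(\pi_v\mu,r)&=H(I)+H(Y_r|I)-H(I|Y_r)\\
&\geq H(\pi_v\mu,r/\lambda)+\log(N/2)-o(1).
\end{align*}
Sum over $r=\lambda,\lambda^2,\dots,\lambda^n$ and use $N/2\geq\lambda^{-s}$.
\end{proof}

The second condition is almost invariance under one translation. For a finite signed measure $\eta$ on $\R$, let $\|\eta\|$ be its total variation norm and $T_t\eta$ its translate by $t$. For $r>0$ put
\[
\|\eta\|_r=\frac1r\int_\R\bigl|\eta([y,y+r))\bigr|\,dy,\qquad \Delta(\eta,r)=\|\eta-T_r\eta\|_r.
\]
The seminorm $\|\cdot\|_r$ is translation invariant, $\|\eta\|_r\leq\|\eta\|$, and unit point masses at $t$ and $t'$ are at distance at most $2|t-t'|/r$. Integrating the last bound, we see that if a positive measure $\sigma$ of mass at most $1$ is supported in the ball $B(a,\eps)\subset\R^d$, then for all $v,w\in\R^d$
\begin{equation}\label{etilt}
\|\pi_{v+w}\sigma-T_{\ip{w}{a}}\pi_v\sigma\|_r\leq2\eps\|w\|/r.
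\end{equation}
Also, by a change of variable,
\begin{equation}\label{escale}
\Delta(\pi_v\mu_u,\lambda^{|u|}r)=\Delta(\pi_v\mu,r).
\end{equation}
Averaging over translated grids, so that a bound passes without loss to smaller scales, is a device used for entropy in \cite{V}.

\begin{lemma}\label{linv}
For every $\alpha<1$ there is $\delta>0$ such that, for all $v\in\R^d$ and $r_0>0$,
\[
\Delta(\pi_v\mu,r_0)<\delta\quad\Longrightarrow\quad\dim\pi_v\mu>\alpha.
\]
\end{lemma}

\begin{proof}
Let $m$ be a large integer, $M=\lfloor\lambda^{-m}\rfloor$ and $\delta=M^{-2}$. Since $\nu=\pi_v\mu$ is the average of the $\pi_v\mu_i$, the triangle inequality and \eqref{escale} give $\Delta(\nu,\lambda r)\leq\Delta(\nu,r)$. Thus $\Delta(\nu,r)<\delta$ for every $r=\lambda^nr_0$, $n\geq0$.

Fix such an $r$. The number $\Delta(\nu,r)$ is the average of $\sum_k|\nu(J_k)-\nu(J_{k-1})|$ over the translates $(J_k)_{k\in\mathbb Z}$ of the grid of side $r$. Choose a translate for which the sum is less than $\delta$, and group its intervals into blocks of $M$ consecutive ones. In each block, reduce the mass of every interval to that of the lightest. This removes a total mass of at most $M\delta=1/M$, and what remains is equidistributed among the intervals of each block. By concavity, the conditional $\nu$-entropy of the intervals given the blocks is at least $(1-1/M)\log M$. Returning to the standard grids of sides $r$ and $\lambda^{-m}r\geq Mr$ costs at most $\log2$ each, so
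\[
H(\nu,r)-H(\nu,\lambda^{-m}r)\geq(1-1/M)\log M-\log4.
\]
Summing over $r=\lambda^{m}r_0,\lambda^{2m}r_0,\dots$ gives
\[
\dim\nu\geq\frac{(1-1/M)\log M-\log4}{\log(\lambda^{-m})}.
\]
The right side does not depend on $v$ or $r_0$, and tends to $1$ as $m\to\infty$.
\end{proof}

\subsection*{Exceptional directions}
We can now show that a compact set of uniformly exceptional directions is flat at one of its points.

\begin{prop}\label{pflat}
Let $\mu$ be an $s$-measure on $\Lambda$, and let $E\subset\R^d$ be a non-empty compact set with $\sup_{v\in E}\dim\pi_v\mu<\min\{1,s\}$. Then there are $v\in E$ and a non-zero vector $e$ orthogonal to $v$ such that
\begin{equation}\label{eflat}
\ip{e}{v''-v'}=o(\|v''-v'\|)\qquad\text{as }v',v''\to v\text{ in }E.
\end{equation}
\end{prop}

\begin{proof}
\emph{Choice of $v$.} For $\psi\in L^1(\mu)$ define $F_\psi(v)=\|\pi_v(\psi\mu)\|$ on $E$, where $\psi\mu$ is the signed measure with density $\psi$. This function is lower semicontinuous, being the supremum of $\int(\chi\circ\pi_v)\psi\,d\mu$ over continuous $\chi:\R\to[-1,1]$. Its discontinuities therefore form a meagre subset of $E$: they lie in the relative boundaries of the closed sets $\{F_\psi\leq t\}$, $t\in\mathbb Q$. Moreover $|F_\psi-F_{\psi'}|\leq\|\psi-\psi'\|_{L^1(\mu)}$, and $L^1(\mu)$ is separable. So by Baire's theorem we can fix $v\in E$ at which \emph{all} the $F_\psi$ are continuous.

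\emph{Choice of $e$.} Call two words $u,u'$ \emph{linked} if $\pi_v\mu_u$ and $\pi_v\mu_{u'}$ are not mutually singular. By Lemma~\ref{lsing}, two distinct letters are linked. Since $\mu_u$ is the average of the $\mu_{ui}$, any two linked words have linked one-letter extensions. We obtain two nested sequences of cylinders of $K$, linked at every level, which shrink to points $a\neq b$. The projections of linked cylinders intersect, so $e=b-a$ is orthogonal to $v$.

\emph{Two pieces with almost the same projection.} We claim that for every $\eps>0$ there are a word $u$ and a positive measure $\sigma\ll\mu$ of mass at most $1$ such that
\begin{equation}\label{ematch}
\spt\mu_u\subset B(a,\eps),\qquad\spt\sigma\subset B(b,\eps),\qquad\|\pi_v\mu_u-\pi_v\sigma\|<\eps.
\end{equation}
Indeed, take linked words $u_1,u_2$ with $K_{u_1}\subset B(a,\eps)$ and $K_{u_2}\subset B(b,\eps)$. The Lebesgue decomposition gives a Borel set $S\subset\R$ with $\pi_v\mu_{u_1}(S)>0$ and $(\pi_v\mu_{u_1})|_S\ll\pi_v\mu_{u_2}$. By the density theorem for cylinders, some extension $u$ of $u_1$ has $\mu_u(\pi_v^{-1}S)>1-\eps$. Let $\theta$ be the density of $(\pi_v\mu_u)|_S$ with respect to $\pi_v\mu_{u_2}$, and define $d\sigma=(\theta\circ\pi_v)\,d\mu_{u_2}$. Then $\pi_v\sigma=(\pi_v\mu_u)|_S$, which gives \eqref{ematch}.

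\emph{Tilting the direction.} Suppose that \eqref{eflat} fails. Then there is $c>0$ such that every neighbourhood of $v$ contains points $v'$ and $v''=v'+w$ of $E$ with
\[
r:=\ip{e}{w}\geq c\|w\|>0.
\]
Given $\eps>0$, take $u$ and $\sigma$ as in \eqref{ematch}. By the choice of $v$, we can then take such a pair so close to $v$ that the last inequality in \eqref{ematch} holds for $v'$ and $v''$ as well. Consider the five measures
\[
T_{\ip{w}{a}}\pi_{v'}\mu_u,\qquad
\pi_{v''}\mu_u,\qquad
\pi_{v''}\sigma,\qquad
T_{\ip{w}{b}}\pi_{v'}\sigma,\qquad
T_{\ip{w}{b}}\pi_{v'}\mu_u.
\]
By \eqref{etilt} and the choice of $v',v''$, the successive distances in $\|\cdot\|_r$ are at most $2\eps/c$, $\eps$, $2\eps/c$ and $\eps$. The last measure is the translate of the first by $r$. Hence, by \eqref{escale},
\[
\Delta(\pi_{v'}\mu,\lambda^{-|u|}r)=\Delta(\pi_{v'}\mu_u,r)\leq(2+4/c)\eps.
\]
As $c$ does not depend on $\eps$, the right side can be made arbitrarily small. Lemma~\ref{linv} now gives points $v'\in E$ with $\dim\pi_{v'}\mu$ arbitrarily close to $1$, contrary to the hypothesis.
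\end{proof}

\section{Radial projection in $\R^3$}

Near $x$, the map $P_3$ behaves like the projection to the plane $x^\perp$. Two such planes $x^\perp$ and $y^\perp$ meet in the line spanned by $x\times y$, and we apply Proposition~\ref{pflat} to these lines.

\begin{theorem}\label{trad}
Let $\Lambda\subset\R^3\setminus\{0\}$ be an HSS set which lies in no plane and has $\dim_H\Lambda>1$. Then $\dim_HP_3(\Lambda)>1$.
\end{theorem}

\begin{proof}
Let $\mu$ be an $s$-measure on $\Lambda$ with $s>1$. Take cylinders $A,B$ of $\Lambda$ around two linearly independent points, so small that the compact set
\[
E=\{x\times y:x\in A,\ y\in B\}
\]
does not contain $0$. We claim that $\sup_{v\in E}\dim\pi_v\mu=1$.

If not, Proposition~\ref{pflat} gives $v=x\times y\in E$ and $e\neq0$ satisfying \eqref{eflat}. There are homotheties $f$ with ratios $\rho\to0$ and $x\in f(A)\subseteq A$. For fixed $p,p'\in A$, the points $f(p)\times y$ and $f(p')\times y$ of $E$ tend to $v$ and differ by $\rho(p-p')\times y$. Thus $\ip{e}{(p-p')\times y}=0$. The vectors $p-p'$ span $\R^3$, so $e$ is parallel to $y$. By symmetry $e$ is also parallel to $x$. This contradicts $x\times y\neq0$ and proves the claim.

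Now fix $v=x\times y\in E$ with $s+\dim\pi_v\mu>2$. Complete $v_0=v$ to a basis $v_0,v_1$ of $x^\perp$ and to a basis $v_0,v_2$ of $y^\perp$. Then $v_0,v_1,v_2$ is a basis of $\R^3$. Let $X$ have law $\mu$ and put $Y_i=\lfloor\pi_{v_i}(X)/r\rfloor$. By submodularity of entropy, used as in the entropy proof of the Loomis--Whitney inequality (see \cite{BB}),
\begin{align*}
H(Y_0,Y_1)+H(Y_0,Y_2)&\geq H(Y_0,Y_1,Y_2)+H(Y_0)\\
&=H(\mu,r)+H(\pi_v\mu,r)+O(1).
\end{align*}
The linear maps $(\pi_{v_0},\pi_{v_1})$ and $(\pi_{v_0},\pi_{v_2})$ have the same kernels as the derivatives of $P_3$ at $x$ and at $y$, respectively. By Lemma~\ref{llin}, both send $\Lambda$ to sets of upper box dimension at most $\dim_HP_3(\Lambda)$. Dividing by $\log(1/r)$ and letting $r\to0$, we get
\[
2\dim_HP_3(\Lambda)\geq s+\dim\pi_v\mu>2.\qedhere
\]
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{tmain}]
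Passing to a cylinder, we may assume that $0\notin\Lambda$. Suppose that $\dim_Hg(\Lambda)<1$, and let $\mu$ be an $s$-measure on $\Lambda$ with $s>1$. By (1), the map $n(x)=P_3(\nabla_xg)$ is continuous on $\Lambda$, so $E=n(\Lambda)\subseteq S^2$ is compact. By Lemma~\ref{llin},
\begin{equation}\label{ebad}
\dim\pi_v\mu\leq\ubd\pi_v(\Lambda)\leq\dim_Hg(\Lambda)\qquad\text{for all }v\in E.
\end{equation}
So Proposition~\ref{pflat} gives $v=n(x)$ and a non-zero $e\perp v$ satisfying \eqref{eflat}. For unit vectors $v',v''\to v$ we also have
\[
\ip{v}{v''-v'}=\ip{v-\tfrac12(v'+v'')}{v''-v'}=o(\|v''-v'\|).
\]
Hence the remaining coordinate $\pi_{v\times e}$ is bi-Lipschitz on a neighbourhood $W$ of $v$ in $E$, and $\dim_HW\leq1$.

Take a cylinder $\Lambda'\ni x$ with $n(\Lambda')\subseteq W$. By (2) we have $h_g(P_3(y))=\pm n(y)$ for $y\in\Lambda$, so $h_g(P_3(\Lambda'))\subseteq W\cup(-W)$. Then (3) gives $\dim_HP_3(\Lambda')\leq1$, which contradicts Theorem~\ref{trad}.
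\end{proof}

\begin{proof}[Proof of Theorem~\ref{tsmooth}]
The upper bound holds because $g$ is locally Lipschitz. Suppose that $\dim_Hg(\Lambda)<s<\min\{1,\dim_H\Lambda\}$, and let $\mu$ be an $s$-measure on $\Lambda$. Then \eqref{ebad} holds for $E=\{\nabla_xg:x\in\Lambda\}$, and Proposition~\ref{pflat} gives $v=\nabla_xg$ and a non-zero $e\perp v$ satisfying \eqref{eflat}. For $p,p'\in\Lambda$ and cylinders $f(\Lambda)\ni x$ with ratios $\rho\to0$,
\[
\nabla_{f(p)}g-\nabla_{f(p')}g=\rho\,(\nabla^2_xg)(p-p')+o(\rho).
\]
Thus $\ip{e}{(\nabla_x^2g)(p-p')}=0$. The vectors $p-p'$ span $\R^d$ and the Hessian is symmetric, so $(\nabla_x^2g)e=0$. This contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{capp}]
The upper bounds are standard (in (b), use that $\ubd\Lambda=\dim_H\Lambda$ for self-similar sets), so we may assume that $\dim_H\Lambda>0$. For (a), apply Theorem~\ref{tsmooth} in the affine hull of $\Lambda$ to $\|x-p\|^2$, whose Hessian is twice the identity. Taking square roots does not change Hausdorff dimension.

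For (b), let $0<s<\dim_H\Lambda$. The proof of Lemma~\ref{lsub} works equally for ratios of either sign, and passing to the second iterate makes the common ratio positive. So $\Lambda$ contains an HSS set $K$ with a single ratio and $\dim_HK>s$. Passing to a cylinder, assume that $0\notin K$. The Cartesian power $K^d$ is an HSS set of dimension greater than $ds$ which lies in no hyperplane. On it, the Hessian of $x_1\cdots x_d$ has determinant $(-1)^{d-1}(d-1)(x_1\cdots x_d)^{d-2}\neq0$. Apply Theorem~\ref{tsmooth} and let $s\to\dim_H\Lambda$.
\end{proof}

\begin{remark}
Assumptions (2) and (3) enter only in the last paragraph of the proof of Theorem~\ref{tmain}. They can be replaced by the requirement that the unit gradients of $g$ over each cylinder of $\Lambda$ form a set of Hausdorff dimension greater than $1$.
\end{remark}

\begin{remark}
Proposition~\ref{pflat} does not replace the results of \cite{H2,KK,OA} in general, since it says nothing about any prescribed direction. It only finds directions in which the loss of dimension is arbitrarily small. This suffices here because Lemma~\ref{llin} holds at every point of $\Lambda$, and not merely almost everywhere.
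\end{remark}

\end{document}
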